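\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A QUASI-BOUND STATE CRITERION FOR ANTIPROTON-PROTON PAIRS\\ IN $J/\psi\to\gamma p\bar p$ DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold peak found by the BES collaboration in $J/\psi\to\gamma p\bar p$ has been fitted with many nucleon-antinucleon, $N\bar N$, potentials, and these fits disagree on the presence of a $^1S_0$ quasi-bound state. We derive an exact relation between the mass spectrum, the phase shift, the inelasticity and the quasi-bound state poles. It allows for annihilation and pion-exchange tails, and it gives a test that depends neither on the potential nor on the shape of the source. We apply the test to the BESIII line shape and the Nijmegen phase shifts, with a stated bound on the high-momentum region. A peak of either isospin then requires a quasi-bound state, unless the source or the nonlocal forces extend beyond 1.6 fm. The limit is 1.0 fm if the line shape is used over its first 40 MeV only and is merely bounded from above thereafter.
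\end{abstract}

\section{Introduction}

Whether the $N\bar N$ force binds is an old question, made difficult by annihilation \cite{klempt}. It was revived by the $p\bar p$ threshold peak in $J/\psi\to\gamma p\bar p$ \cite{bes}. Loiseau and Wycech \cite{lw} showed that the Paris potential can describe this peak with a $^{11}S_0$ quasi-bound state or with a $^{13}P_0$ resonance, the notation being $^{2I+1,2S+1}L_J$. They left the first of these states to be confirmed.

A partial wave analysis has since selected the $^1S_0$ wave \cite{bes3}, but the state remains in dispute. It is isoscalar in the Paris and Novosibirsk fits \cite{dlw,ms}, and isovector in a chiral fit \cite{khm}. Other chiral fits attribute the threshold structure to the opening of the $N\bar N$ channel \cite{dhm}. In the latest chiral calculation the $S$-wave poles are sensitive to the order of the expansion \cite{xiao}. The sign of the scattering length does not settle the matter either \cite{chw}. Each fit shows that one interaction is sufficient. Here we obtain a condition under which a pole is \emph{necessary}, for all interactions and sources of a wide class.

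The tools are classical. For a real potential, a dispersion relation connects the modulus of the Jost function with the phase shift and the bound states \cite{newton}. The role of zeros in modulus-phase relations is known from Bode and Toll \cite{toll}, and has been used for the pion form factor \cite{tvm}. Two obstacles prevent a direct use in $N\bar N$ production: annihilation invalidates Watson's theorem, and the source is unknown. We remove the first by dividing the spectrum by the inelasticity. We then show that the source contributes a term of definite sign. To our knowledge the resulting criterion is new.

\section{Close to Threshold Proton-Antiproton Final State}

\subsection{The nucleon-antinucleon interaction and the source}

We consider the $^1S_0$ wave of one isospin, without the Coulomb force and the neutron-proton mass difference. Let $m$ be the nucleon mass, $k$ the relative momentum, $M_{p\bar p}^2=4(m^2+k^2)$ and $E=k^2/m$. The radial wave function of the produced pair is the outgoing solution of
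\begin{equation}
-u''+(U+K)u-k^2u=s,\qquad u(0)=b. \label{eq}
\end{equation}
The ingredients are as follows.
\begin{itemize}
\item $U(r)$ is any complex local potential with $|U(r)|\le c\,e^{-2\epsilon r}$ for some $c,\epsilon>0$. It describes meson exchange and annihilation, of any strength.
\item $K$ is any bounded operator acting within $0<r<\rho$. It describes a nonlocal core. Both $U$ and $K$ are energy independent.
\item The source consists of a complex number $b$ and a finite complex measure $s$ on $[0,\rho]$. Both may depend polynomially on $k^2$. A point source has $s=0$.
\end{itemize}
The radius $\rho$ thus limits the source and the nonlocality. It does not limit the range of $U$.

A quasi-bound state is a square-integrable solution of Eq.~(\ref{eq}) with $b=s=0$ and ${\rm Im}\,k>0$. It lies on the physical sheet, on either side of the threshold. For an absorptive interaction it has ${\rm Im}\,E\le0$, hence ${\rm Re}\,k\le0$. Virtual states and ordinary resonances have ${\rm Im}\,k<0$ and are not counted.

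\subsection{Measured quantities for slow $p\bar p$ pairs}

Let $f(k,r)\sim e^{ikr}$ be the Jost solution for $U$. For $r\ge\rho$ one has $u=A(k)f(k,r)$, which defines the production amplitude $A$. The $p\bar p$ rate is proportional to $kD(k)$, where
\[
D(k)=|A(k)|^2 .
\]
Scattering gives $S(k)=\eta(k)e^{2i\delta(k)}$, where $\delta$ is real and continuous, with $\delta(0)=0$. We assume that $D$ is finite and $\eta>0$ for all $k\ge0$. We choose a momentum $q>0$ such that $D>0$ on $[0,q]$.

From the spectrum and the inelasticity we form the phase
\begin{equation}
\delta_P(q)=\frac q\pi\,{\rm P}\!\!\int_0^\infty\frac{g(k)\,dk}{q^2-k^2},
\qquad g(k)=\ln\frac{D(k)}{D(0)\,\eta(k)}. \label{dp}
\end{equation}
A constant added to $g$ does not change the principal value, so no absolute rate is needed. The quantity to be tested is
\begin{equation}
\Delta(q)=\delta_P(q)-\delta(q)-q\rho. \label{Delta}
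\end{equation}

\subsection{Analytic properties of the production amplitude}

We first establish three properties of $A$.
\begin{itemize}
\item[(a)] It is meromorphic for ${\rm Im}\,k>-\epsilon$. It has finitely many poles with ${\rm Im}\,k>0$, and each is a quasi-bound state.
\item[(b)] For some integer $N\ge0$, $|e^{ik\rho}A(k)|\le{\rm const}\,|k|^N$ at large $|k|$ with ${\rm Im}\,k\ge0$.
\item[(c)] For real $k>0$, $A(k)=S(k)A(-k)$.
\end{itemize}

The free Green function is $G_k(r,r')=k^{-1}\sin(kr_<)e^{ikr_>}$. It obeys $|G_k|\le1/|k|$ for ${\rm Im}\,k\ge0$. Put $v(r)=e^{-\epsilon r}$ and write $U+K=vWv$, so that $W$ is bounded on $L^2(0,\infty)$. The outgoing solution satisfies
\begin{equation}
u=u_0-G_kvW(vu),\qquad u_0(r)=b\,e^{ikr}+\int G_k(r,r')\,ds(r'). \label{ls}
\end{equation}
Multiplication by $v$ gives
\[
[1+T(k)]\,vu=vu_0,\qquad T(k)=vG_kvW .
\]
The operator $T(k)$ is Hilbert--Schmidt and analytic for ${\rm Im}\,k>-\epsilon$. Its norm is $O(1/|k|)$ for ${\rm Im}\,k\ge0$, so $1+T$ is invertible there at large $|k|$.

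By the analytic Fredholm theorem \cite{rs}, $(1+T)^{-1}$ is then meromorphic for ${\rm Im}\,k>-\epsilon$, with poles only where $1+T$ has a null vector $y$. Only finitely many of them lie in the closed upper half plane. If ${\rm Im}\,k>0$, the function $-G_kvWy$ is a nonzero square-integrable solution of the homogeneous equation, that is, a quasi-bound state. Equation~(\ref{ls}) also shows that $u(k,r)$ is meromorphic in $k$ for each $r$, and that it is $O(|k|^N)$ at large $|k|$ in the closed upper half plane.

The Jost solution is analytic for ${\rm Im}\,k>-\epsilon$, and $e^{-ikr}f(k,r)\to1$ as $|k|\to\infty$ with ${\rm Im}\,k\ge0$. The Volterra iteration that proves this \cite{newton} involves only $|U|$, so it applies to complex $U$. Now $A=u(k,r)/f(k,r)$ for any $r\ge\rho$, and near a given $k$ one can choose $r$ with $f(k,r)\neq0$. This proves (a). The choice $r=\rho$ proves (b).

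For (c), note that $u(k,r)$ and $u(-k,r)$ solve Eq.~(\ref{eq}) with the same energy and the same source. Their difference is therefore a regular solution of the homogeneous equation. For $r\ge\rho$ it equals
\[
A(k)f(k,r)-A(-k)f(-k,r).
\]
Except at isolated values of $k$, the regular solution is unique up to a factor and is proportional to $f(-k,r)-S(k)f(k,r)$. Comparison gives (c), and continuity extends it to all $k>0$.

Property (c) takes the place of Watson's theorem. It shows that $A$ has no real poles and no zeros on $[-q,q]$, and that
\begin{equation}
|A(k)A(-k)|=\frac{D(k)}{\eta(k)},\qquad \arg A(q)-\arg A(-q)=2\delta(q). \label{watson}
\end{equation}

\subsection{Relation between the line shape and the poles}

We use the canonical factorization theorem in the following form \cite{garnett}. Let $\Psi\not\equiv0$ be bounded and analytic in the upper half plane, and analytic across the real axis. Then $\ln|\Psi(t)|/(1+t^2)$ is integrable, and $\Psi=e^{i\tau k}Z(k)O(k)$ with $\tau\ge0$. Here $Z$ is the Blaschke product over the zeros $z_l$ of $\Psi$ in the half plane, built from the factors
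\[
\beta_z(k)=\frac{k-z}{k-z^*},
\]
and, up to a constant phase,
\begin{equation}
O(k)=\exp\left\{\frac1{i\pi}\int_{-\infty}^\infty
\left[\frac1{t-k}-\frac t{1+t^2}\right]\ln|\Psi(t)|\,dt\right\}. \label{outer}
\end{equation}

Let $k_1,\dots,k_n$ be the poles of $A$ with ${\rm Im}\,k>0$, repeated according to their order, and let $B=\prod_j\beta_{k_j}$. By (a) and (b) the theorem applies to $\Psi=B\,e^{ik\rho}A/(k+i)^N$. The factor $(k+i)^N$ is itself of the form (\ref{outer}). Hence
\begin{equation}
e^{ik\rho}A(k)=e^{i\tau k}\,\frac{Z(k)}{B(k)}\,O_A(k), \label{fact}
\end{equation}
where $O_A$ is given by Eq.~(\ref{outer}) with $|A|$ in place of $|\Psi|$.

We now follow the phase of each factor along the real axis from $-q$ to $q$. By Eq.~(\ref{watson}), the left side gains $2q\rho+2\delta(q)$. The factor $O_A$ gains
\[
-\frac1\pi{\rm P}\!\!\int_{-\infty}^{\infty}\frac{2q\ln|A(t)|}{t^2-q^2}\,dt
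=\frac{2q}\pi{\rm P}\!\!\int_0^\infty\frac{\ln|A(t)A(-t)|}{q^2-t^2}\,dt=2\delta_P(q).
\]
A factor $\beta_z$ gains $2\theta(z,q)$, where
\[
\theta(z,q)=\int_{-q}^q\frac{{\rm Im}\,z}{|t-z|^2}\,dt .
\]
This is the angle under which the segment $[-q,q]$ is seen from $z$, so $0<\theta<\pi$. Collecting the terms gives the exact relation
\begin{equation}
\Delta(q)=\sum_{j=1}^n\theta(k_j,q)-\Big[\tau q+\sum_l\theta(z_l,q)\Big]. \label{exact}
\end{equation}
The bracket depends on the unknown source, but it is never negative. We arrive at the main result,
\begin{equation}
\boxed{\ \sum_{j=1}^n\theta(k_j,q)\ \ge\ \delta_P(q)-\delta(q)-q\rho\ } \label{main}
\end{equation}
\emph{If $\Delta(q)>0$ at a single momentum, every interaction and source of Sec.~2.1 that reproduce $D$, $\eta$ and $\delta$ have a quasi-bound state.}

The inequality is sharp. For a constant point source with $K=0$ and $\rho=0$, one has $A=b/F$, where $F(k)=f(k,0)$ tends to 1 at infinity. There are then no zeros $z_l$, $\tau=0$, and equality holds. As each angle tends to $\pi$ at large $q$, this case is a finite-momentum form of Levinson's theorem.

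The term $q\rho$ cannot be reduced either. Take $K=0$, a potential that vanishes for $r<\rho$, and a shell source at $r=\rho$. Then $A=\sin(k\rho)/(kF)$, the bracket again vanishes, and equality holds for $q<\pi/\rho$.

As a check, take a point source and $U=-2\lambda^2{\rm sech}^2[\lambda(r-r_0)]$ with $\lambda>0$. Here $F=(k-i\kappa)/(k+i\lambda)$ with $\kappa=\lambda\tanh\lambda r_0$. The spectrum $D\propto(k^2+\lambda^2)/(k^2+\kappa^2)$ is the same for a bound state, $\kappa>0$, and for a virtual state, $\kappa<0$. One finds
\[
\delta_P=\arctan\frac q{|\kappa|}-\arctan\frac q\lambda,\qquad
\delta=-\arctan\frac q\kappa-\arctan\frac q\lambda .
\]
Thus $\Delta=2\arctan(q/\kappa)=\theta(i\kappa,q)$ for the bound state and $\Delta=0$ for the virtual state, as Eq.~(\ref{exact}) requires.

\subsection{Number and position of the poles}

Suppose $\Delta(q)>0$. Each angle is below $\pi$, so $n>\Delta/\pi$. At least one pole has $\theta\ge\Delta/n$. For $|z|>q$ one has $\tan\theta=2q\,{\rm Im}\,z/(|z|^2-q^2)$, hence $\theta\le2\arctan(q/|z|)$. That pole therefore satisfies
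\begin{equation}
|k_j|\le q\,\max\Big(1,\ \cot\frac{\Delta(q)}{2n}\Big). \label{loc}
\end{equation}

At threshold $\delta\simeq-k\,{\rm Re}\,a$, where $a$ is the complex scattering length. By Eq.~(\ref{watson}), $g$ is a smooth function of $k^2$ near $k=0$. Dividing Eq.~(\ref{main}) by $q$ and letting $q\to0$ gives
\begin{equation}
\sum_j\frac{2\,{\rm Im}\,k_j}{|k_j|^2}\ \ge\ {\rm Re}\,a-\rho+\frac1\pi\int_0^\infty\frac{dk}{k^2}\,
\ln\frac{\eta(k)D(0)}{D(k)} .
\end{equation}
In particular, if $D/D(0)\le\eta$ at all momenta, then ${\rm Re}\,a>\rho$ implies a quasi-bound state, whatever the range of the local force.

Exact data would fix the poles without any knowledge of $\rho$. Since $e^{2i\theta(z,q)}=\beta_z(q)\beta_{-z^*}(q)$, Eq.~(\ref{exact}) can be written
\begin{equation}
e^{2i[\delta(q)-\delta_P(q)]}=e^{2i(\tau-\rho)q}\,
\frac{\prod_l\beta_{z_l}(q)\beta_{-z_l^*}(q)}{\prod_j\beta_{k_j}(q)\beta_{-k_j^*}(q)} .
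\end{equation}
The left side is built from data. It therefore continues to a meromorphic function in the whole upper half plane, free of the pion-exchange cuts of $S$. For an absorptive interaction its poles with ${\rm Re}\,k\le0$ are the $k_j$. A pole can be missed only if $A$ vanishes at its mirror point $-k_j^*$.

The test (\ref{main}) itself needs no analytic continuation and is stable. The average of $\delta_P$ over $0<q<\Lambda$ is
\[
\frac1{2\pi\Lambda}\int_0^\infty g(k)\ln\left|1-\frac{\Lambda^2}{k^2}\right|dk .
\]
This kernel has zero integral, and its positive part has weight $\ln(1+\sqrt2)/\pi<0.29$. Any error in $g$ confined to a band of width $d$ changes the average by less than $0.29\,d$.

\section{Results and Conclusions}

We take $\eta$ and $\delta$ from the isospin-symmetric Nijmegen analysis, Table VIII of Ref.~\cite{zt}. For the spectrum we use the BESIII fit of the $0^{-+}$ component without a final-state factor \cite{bes3}. It extends to 2.2 GeV and is a Breit--Wigner form of mass 1861 MeV and central width 1 MeV. That reference obtains a better likelihood with a model final-state factor; we use the simpler fit because it contains no $N\bar N$ model. Neglecting the width,
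\begin{equation}
h(k)\equiv\ln\frac{D(0)}{D(k)}=2\ln\Big(1+\frac{k^2}{\kappa^2}\Big),\qquad \kappa^2=0.373\ {\rm fm}^{-2}. \label{bw}
\end{equation}

The inputs are listed in Table~1 at momenta $p_i$, with $p_0=0$. We choose $q=p_3=0.751$ fm$^{-1}$, which lies 23 MeV above threshold. There $\delta=-22.04^\circ=-0.385$ for $I=0$, and $\delta=-38.41^\circ=-0.670$ for $I=1$.

\begin{table}[h]
\centering
\caption{Input values and the weights of Eq.~(\ref{sum}). At threshold $h=0$ and $\eta=1$.}
\begin{tabular}{ccccccc}\hline
$i$ & $p_{\rm lab}$ (MeV/$c$) & $p_i$ (fm$^{-1}$) & $h$ & $\eta(^{11}S_0)$ & $\eta(^{31}S_0)$ & $w_i$\\ \hline
1 & 100 & 0.253 & 0.317 & 0.61 & 0.73 & 0.0547\\
2 & 200 & 0.504 & 1.039 & 0.48 & 0.51 & 0.1793\\
3 & 300 & 0.751 & 1.842 & 0.39 & 0.34 & 0.4326\\
4 & 400 & 0.992 & 2.584 & 0.31 & 0.20 & 0.4625\\
5 & 500 & 1.227 & 3.233 & 0.24 & 0.09 & 0.2649\\
6 & 600 & 1.454 & 3.795 & 0.18 & 0.02 & 0.2025\\
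7 & 700 & 1.673 & 4.282 & 0.13 & 0.10 & 0.1670\\
8 & 800 & 1.884 & 4.707 & 0.11 & 0.18 & 0.1436\\
9 & 900 & 2.088 & 5.082 & 0.13 & 0.25 & 0.1268\\ \hline
\end{tabular}
\end{table}

The kernel in Eq.~(\ref{dp}) is negative for $k>q$. In that region an upper bound on $g$ is therefore enough. We interpolate $h$ and $\ln\eta$ linearly between the nodes and consider two cases.
\begin{itemize}
\item[A.] Equation~(\ref{bw}) holds up to $p_9$, that is, up to $M_{p\bar p}=2.05$ GeV.
\item[B.] It holds only up to $p_4$, 40 MeV above threshold. From $p_4$ to $p_9$ we require only $D\le D(p_4)$, and set $h_i=h_4$. This leaves room for a flat pseudoscalar spectrum at 1/13 of the threshold height.
\end{itemize}
Let $g_i=-h_i-\ln\eta_i$. Beyond the table we \emph{assume} $g\le g_9+\ln C$ for a constant $C$. This is needed only on average, with weight $1/(k^2-q^2)$, so narrow peaks such as the $\eta_c$ matter little.

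Integration by parts in Eq.~(\ref{dp}) gives
\begin{equation}
\delta_P(q)\ \ge\ \sum_{i=1}^9w_i\,(g_{i-1}-g_i)-\frac{\ln C}{2\pi}\ln\frac{p_9+q}{p_9-q}, \label{sum}
\end{equation}
where
\[
w_i=\frac{L(p_i)-L(p_{i-1})}{2\pi(p_i-p_{i-1})},\qquad
L(k)=(k+q)\ln(k+q)-(k-q)\ln|k-q| .
\]
The last term of Eq.~(\ref{sum}) is $-0.120\ln C$, and the sum can be done by hand from Table~1. The line shape contributes $1.313$ in case A and $0.837$ in case B. The inelasticity contributes $-0.449$ for $I=0$ and $-0.623$ for $I=1$. The resulting lower bounds on $\delta_P-\delta$ are given in Table~2. By Eq.~(\ref{main}), a quasi-bound state exists whenever $\rho$ is below $\rho_c$, defined as this bound divided by $q$.

\begin{table}[h]
\centering
\caption{Lower bound on $\delta_P-\delta$, and the radius $\rho_c$ below which a quasi-bound state is required.}
\begin{tabular}{ccccc}\hline
wave & case & $\delta_P-\delta$, $C=1$ & $\rho_c$ (fm), $C=1$ & $\rho_c$ (fm), $C=10$\\ \hline
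$^{11}S_0$ & A & 1.25 & 1.66 & 1.30\\
$^{11}S_0$ & B & 0.77 & 1.03 & 0.66\\
$^{31}S_0$ & A & 1.36 & 1.81 & 1.44\\
$^{31}S_0$ & B & 0.88 & 1.18 & 0.81\\ \hline
\end{tabular}
\end{table}

The effect comes from the BES peak. For a flat spectrum the same bounds on $\delta_P-\delta$ would be $-0.06$ and $+0.05$. If the amplitude has only one pole, Eq.~(\ref{loc}) confines it. In case A, with $C=1$ and $\rho\le0.5$ fm, one obtains $|E|<108$ MeV for $I=0$ and $|E|<82$ MeV for $I=1$.

These figures use central values. The sum in Eq.~(\ref{sum}) equals $\sum_{i=0}^9g_i(w_{i+1}-w_i)$ with $w_0=w_{10}=0$. Its coefficients add up to zero, and the positive ones add up to $w_4$. Errors in the $g_i$ within a band of width $d$ thus move $\rho_c$ by at most $0.62\,d$ fm. This is 0.25 fm for a distortion of $D/\eta$ by a factor 1.5. The interpolation is crudest near the deep minimum of $\eta(^{31}S_0)$, but a factor 10 in that entry moves $\rho_c$ by only 0.11 fm.

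The inequality (\ref{main}) is exact for the class of Sec.~2.1, while its application to the data is conditional. It assumes one dominant isospin, the bound beyond 2.05 GeV, and the fitted pseudoscalar line shape, whose separation from the background carries a large systematic error \cite{bes3}. The class does not include the linear energy dependence of the Paris potential, momentum-space regulators, or sources with an infinite tail. There is therefore no formal conflict with the chiral fits of Ref.~\cite{dhm}. The required angle may also be shared among several broad states. We do not determine the isospin, nor confirm the particular pole position of Ref.~\cite{lw}.

In conclusion, the need for a $^1S_0$ quasi-bound state can be tested directly on measured quantities, without fitting a potential. Under the conditions above, the BES peak and the Nijmegen phase shifts cannot both be reproduced without such a state, for either isospin, if the pair is produced and interacts nonlocally only within about 1 fm. A binned measurement of the $0^{-+}$ spectrum, continued above 2.2 GeV, would replace the assumptions made here on $D$.

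\end{document}
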